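\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}
\newtheorem{q}[thm]{\textbf{Question}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Ds}{(-\Delta)^{s}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Unique continuation with drift]{Strong unique continuation for the fractional Laplacian with drift and other lower-order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the differential inequality
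\[
|\Ds u|\le \sum_{0\le j<2s}q_j|\nabla^ju|
\]
for non-integer $s>0$. Earlier strong unique continuation theorems admit only derivatives of order $j<s$, and hence no drift when $0<s<1$. We prove unique continuation from a point and from a set of positive measure for all orders $j<2s$, with bounded or subcritical $L^p$ coefficients. For $s<j<2s$ we also find the critical singularity of $q_j$. It is $|x|^{j-2s}|\log|x||^{s-j}$: uniqueness holds for a small multiple of this function and fails, in the plane, for a large one. In particular, for $n\ge2$ and $0<s<1$, strong unique continuation holds for all bounded complex drifts if and only if $s>1/2$. The proof uses the poles of the symbol of $\Ds$ on homogeneous functions, which push a flat solution away from the characteristic frequencies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fractional Laplacian with drift and potential,
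\begin{equation}\label{eq:drift}
\Ds u+b\cdot\nabla u+Vu=0\quad\text{in }\Omega\subset\R^n,
\end{equation}
describes a stable process carried by a flow. It is the stationary form of the drift-diffusion equations behind the dissipative SQG equation \cite{CV10}, and it is a basic model for the fractional Calder\'on problem \cite{CLR20}. The work \cite{CMRU22} treats the inverse problem for any non-integer $s>0$ and any local perturbation of order less than $2s$. All these equations lead to the inequality
\begin{equation}\label{eq:ineq}
|\Ds u|\le \sum_{0\le j<2s}q_j|\nabla^ju|\quad\text{a.e. in }\Omega .
\end{equation}
Here $\Omega$ is open, $j$ is an integer, and $u$ is complex-valued. By a \emph{solution} we mean a function $u\in L^1_s(\R^n)\cap H^{2s}_{\loc}(\Omega)$ satisfying \eqref{eq:ineq}, where
\[
\|u\|_{L^1_s}=\int_{\R^n}\frac{|u(y)|}{(1+|y|)^{n+2s}}\,dy
\]
and $\Ds u$ is defined by duality.

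\subsection{Strong unique continuation}

A solution that vanishes on an open subset of $\Omega$ is identically zero, whatever the coefficients are, because $\Ds u$ vanishes there as well \cite{Rie38,GSU20}. The situation at a single point is more delicate. We call $u$ \emph{flat} at the origin if
\[
\int_{B_r}|u|^2dx=O(r^N)\quad\text{as }r\to0,\quad\text{for every }N,
\]
and we say that \emph{strong unique continuation} holds if every flat solution is zero.

For $b=0$ and $0<s<1$ this property has been studied extensively. Fall and Felli \cite{FF14} used a frequency function, R\"uland \cite{Rul15} proved Carleman estimates for the extension problem, and Yu \cite{Yu17} allowed variable coefficients. Recently, Prasad \cite{Pra26} reached the critical class $V\in L^{n/2s}_{\loc}$ for all $0<s<1$. Derivative terms were considered by Garc\'ia-Ferrero and R\"uland \cite{GFR19}, whose theorems for non-integer $s$ include the orders $j\le\lfloor s\rfloor$. For the Laplacian, bounded drifts have been admissible since the work of Aronszajn \cite{Aro57}. This leaves the following question.

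\begin{q}\label{q:Q}
Does strong unique continuation hold for \eqref{eq:drift} with a bounded drift? More generally, which orders $j$ and which singularities of $q_j$ are admissible in \eqref{eq:ineq}?
\end{q}

We know of no earlier result with rough coefficients of order $j>s$. For $0<s<1$ this range contains the drift term.

\subsection{The statement of the main result}

We call a family of nonnegative functions $(W_j)_{0\le j<2s}$ \emph{subcritical} if
\begin{equation}\label{eq:sub}
W_j\in L^{p_j}_{\loc}(\Omega),\qquad p_j>\frac{n}{2s-j},\qquad 2\le p_j<\infty .
\end{equation}
Bounded coefficients are subcritical. Our answer to Question \ref{q:Q} is the following.

\begin{thm}\label{t:main}
Let $n\ge1$ and $s\in(0,\infty)\setminus\N$.
\begin{itemize}
\item[(A)] \textbf{Uniqueness from a point.} There exists $\varepsilon_0=\varepsilon_0(n,s)>0$ with the following property. Let $0\in\Omega$, let $(W_j)$ be subcritical, and let $A>0$ be arbitrary. Assume that, near the origin,
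\begin{equation}\label{eq:coef}
q_j(x)\le W_j(x)+
\begin{cases}
A|x|^{j-2s}, & 0\le j<s,\\
\varepsilon_0|x|^{j-2s}\,|\log|x||^{s-j}, & s<j<2s.
\end{cases}
\end{equation}
Then every solution of \eqref{eq:ineq} that is flat at the origin vanishes a.e. in $\R^n$.
\smallskip
\item[(B)] \textbf{Uniqueness from a measurable set.} Let $(q_j)$ be subcritical and let $u$ be a solution of \eqref{eq:ineq}.\\
(i) If $u=0$ on a subset of $\Omega$ of positive measure, then $u=0$ a.e. in $\R^n$.\\
(ii) If $s>1/2$, $q_0=0$, and $\nabla u=0$ on a subset of $\Omega$ of positive measure, then $u$ is constant in $\R^n$.
\smallskip
\item[(C)] \textbf{Non-uniqueness.} For every integer $j>s$ there exist $C,\rho>0$ and a complex-valued Schwartz function $u\not\equiv0$ on $\R^2$, flat at the origin, such that
\begin{equation}\label{eq:counter}
|\Ds u|\le C|x|^{j-2s}\,|\log|x||^{s-j}\,|\nabla^ju|,\qquad 0<|x|<\rho .
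\end{equation}
\end{itemize}
\end{thm}

The coefficient in \eqref{eq:counter} is bounded when $j\ge2s$. We may then regard $u$ as a function on $\R^n$, $n\ge2$, that depends on two variables only; this does not change $\Ds u$. Hence, for $n\ge2$, \emph{strong unique continuation holds for all bounded complex coefficients of order $j$ if and only if $j<2s$}.

For \eqref{eq:drift} with $n\ge2$ and $1/2<s<1$, the theorem covers every drift $b\in L^p_{\loc}$ with $p>n/(2s-1)$. If $V=0$, it also shows that the critical points of a non-constant solution form a null set in $\Omega$.

Statement (B) extends the single-measurement uniqueness argument of \cite{GRSU20} to equations with a known rough drift. Let $u_1\not\equiv0$ and $u_2$ solve \eqref{eq:drift} with subcritical coefficients $(b,V_1)$ and $(b,V_2)$. Suppose that $u_1-u_2$ and $\Ds(u_1-u_2)$ vanish on some nonempty open set. Then $u_1=u_2$, so $(V_1-V_2)u_1=0$ in $\Omega$, and (B) gives $V_1=V_2$ a.e.

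\subsection{Three regimes for the order $j$}

On functions that behave like $|x|^{\tau}$ with $\tau$ large, $j$ derivatives cost a factor $\tau^j$. The operator $\Ds$ gains $\tau^{2s}$ at most frequencies, but only $\tau^s$ near the characteristic ones. This separates three regimes.

\subsubsection{$j<s$}
The gain $\tau^s$ suffices, and the natural bound for $q_j$ is the scale-invariant one. The works \cite{FF14,Rul15,Yu17,GFR19,Pra26} belong to this regime. We include these terms for completeness. Our class \eqref{eq:sub} does not contain the critical potentials of \cite{Pra26}.

\subsubsection{$s<j<2s$}
This is the new regime. For integer $s$, the general theorems on powers of the Laplacian stop at the order $3s/2$ \cite{Pro60,CG99,CK10}. Theorem \ref{t:main} shows that non-integer powers meet no such barrier.

The critical singularity is no longer given by scaling. For $s=j=1$, uniqueness holds for $q_1=c/|x|$ with small $c$ \cite{Reg97} and fails with large $c$ \cite{AB94,Wol92a}. For non-integer $s$, statement (C) shows that $q_j=c|x|^{j-2s}$ is inadmissible in the plane for every $c>0$. The logarithm in \eqref{eq:coef} is the exact correction.

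The coefficient in \eqref{eq:counter} belongs to $L^{2/(2s-j)}(B_\rho)$ when $4s/3<j<2s$. Thus, for $n=2$ and $1/2<s<3/4$, the exponent $p=n/(2s-1)$ is not admissible for drifts, although the scale-invariant exponent is admissible for potentials by \cite{Pra26}.

\subsubsection{$j\ge2s$}
Here uniqueness fails even with continuous coefficients that vanish at the origin. This includes the drift for $0<s\le1/2$. A positive statement for $j=2s$ is given in Remark \ref{r:top}. Our examples are complex-valued, and we do not decide whether real-valued ones exist.

\subsection{Ideas of the proof}

\subsubsection{The polar-mode formula}
Our starting point is the paper of Abe, G\'omez-Serrano and Jeong \cite{AGJ25} on homogeneous steady states of the generalized SQG equations. They diagonalize $\Ds$ on homogeneous functions in the plane and locate the zeros and poles of the symbol. They then reach large degrees of homogeneity by working only with high angular frequencies, where the symbol is finite and positive. In $n$ dimensions the symbol on $r^z\Theta(\omega)$, with $\Theta$ a spherical harmonic of degree $k$, is
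\begin{equation}\label{eq:mu}
\mu_k(z)=4^s\,\frac{\Gamma(\frac{k-z}{2}+s)\,\Gamma(\frac{k+z+n}{2})}{\Gamma(\frac{k-z}{2})\,\Gamma(\frac{k+z+n}{2}-s)} .
\end{equation}
For $n=2$ and $z=-\beta$ this is the constant in \cite[Lemma 2.1]{AGJ25}. We use it for complex $z$ with large real part $\tau$. The restriction to high frequencies, which is imposed in \cite{AGJ25}, turns out to be forced on flat solutions.

\subsubsection{Uniqueness}
If $u$ and $\Ds u$ are both flat, the Mellin transform of the $k$-th mode of $u$ must vanish at all the poles $k+2s+2\N_0$ of $\mu_k$. These poles exist only for non-integer $s$. We then argue in two steps.

First, a Carleman estimate with power weights shows that the norm of $u$ with weight $|x|^{-\tau}$ is at most $e^{\kappa\tau^2}$, with $\kappa$ small. Second, a holomorphic function with such slow growth and so many zeros is small near the zeros. So, on suitable lines $\re z=\tau$, the solution carries little mass where $\mu_k$ degenerates. Elsewhere the symbol is large enough to absorb all lower-order terms.

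Estimates with power weights for fractional powers go back to Stein's appendix to \cite{JK85}; see also \cite{Seo15}. The vanishing of moments is the mechanism of Riesz's theorem \cite{Rie38}. Choosing the weight according to the solution is an idea of Wolff \cite{Wol92b}; see also \cite{KT01}. The deduction of (B) from (A) follows the pattern of \cite{CZ61,dFG92}. The new ingredient is the quantitative use of the forced zeros in Proposition \ref{p:low}.

\subsubsection{Non-uniqueness}
We add up Gaussian wave packets in $\log|x|$ whose Mellin transforms have exactly the forced zeros. Consecutive packets have angular frequencies of opposite signs, which keeps $\nabla^ju$ away from zero. Such constructions from modes of increasing degree are classical for the Laplacian \cite{AB94,Wol92a}.

\subsection{Organization of the paper}
\S\ref{s:2} puts the polar-mode formula in Mellin form. \S\ref{s:3} applies it to flat solutions and finds the forced zeros. \S\ref{s:4} contains the weighted estimates. \S\ref{s:5} proves (A) and (B), and \S\ref{s:6} proves (C). Appendix \ref{a:A} estimates a ratio of Gamma functions.

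Throughout, $s>0$ is not an integer and $C_0$ denotes constants depending only on $n$ and $s$. In \S\S\ref{s:3}--\ref{s:5}, constants $C$ may also depend on $u$ and the coefficients, but not on the parameters $\tau$, $T$, $d$, $K$.

\section{The fractional Laplacian and the Mellin transform}\label{s:2}

We show that the Mellin transform turns $r^{2s}\Ds$ into multiplication by \eqref{eq:mu}, and we record the poles and the size of this multiplier.

\subsection{The polar-mode formula}

Write $x=r\omega$ with $r=e^{-t}$ and $\omega\in\Sp=\Sp^{n-1}$. We identify $\R^n\setminus\{0\}$ with the cylinder $\Cy=\R\times\Sp$, with measure $dt\,d\omega$. Let $\Pi_k$ be the projection onto the space $\mathcal H_k$ of spherical harmonics of degree $k$. For $n=1$ only $k=0,1$ occur. The symbol $\|\cdot\|$ denotes the norm of $L^2(\Sp)$. We set
\[
\tilde v_k(z)=\int_0^\infty r^{-z}\,\Pi_k[v(r\,\cdot)]\,\frac{dr}{r}\in\mathcal H_k,\qquad z=\tau+i\xi .
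\]
Plancherel's theorem reads
\begin{equation}\label{eq:Pl}
\sum_k\int_\R\|\tilde v_k(\tau+i\xi)\|^2d\xi=2\pi\|e^{\tau t}v\|_{L^2(\Cy)}^2 .
\end{equation}
If $v\in L^1(\R^n)$ is flat, then $\tilde v_k$ is holomorphic in $\re z>-n$ and bounded on closed vertical strips there.

\begin{lem}\label{l:polar}
Let $v\in L^1\cap H^{2s}(\R^n)$ be flat at the origin. Assume that $g=\Ds v\in L^1(\R^n)$, and set $G=r^{2s}g$. Then
\begin{equation}\label{eq:polar}
\tilde G_k(z)=\mu_k(z)\tilde v_k(z),\qquad 2s-n<\re z<2s-\frac n2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Theta\in\mathcal H_k$, extended as a function of degree zero. We use the unitary Fourier transform. By \cite[Chapter IV, Theorem 4.1]{SW71}, for Schwartz functions $\varphi$ and $0<\re a<n$,
\begin{equation}\label{eq:SW}
\int\varphi\,|x|^{-a}\Theta\,dx=i^k\gamma_k(a)\int\hat\varphi\,|y|^{a-n}\Theta\,dy,\qquad
\gamma_k(a)=2^{\frac n2-a}\frac{\Gamma(\frac{k+n-a}{2})}{\Gamma(\frac{k+a}{2})}.
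\end{equation}
If $0<\re a<n/2$, then $|x|^{-a}\in L^2+L^\infty$ and $|y|^{a-n}\in L^1+L^2$. In this range \eqref{eq:SW} therefore extends to $\varphi\in L^1\cap L^2$.

The function $J(a)=\int\hat v\,|y|^{a-n}\Theta\,dy$ is holomorphic in $0<\re a<n/2+2s$. By \eqref{eq:SW} for $v$ and analytic continuation,
\[
i^kJ(a)=\gamma_k(a)^{-1}\int v\,|x|^{-a}\Theta\,dx
\]
in this whole strip. Now \eqref{eq:SW} for $g$ gives, for $0<\re a<n/2$,
\[
\int g\,|x|^{-a}\Theta\,dx=i^k\gamma_k(a)J(a+2s)=\frac{\gamma_k(a)}{\gamma_k(a+2s)}\int v\,|x|^{-a-2s}\Theta\,dx .
\]
With $a=z+n-2s$ the quotient equals $\mu_k(z)$, and we obtain \eqref{eq:polar}.
\end{proof}

\subsection{Poles and lower bounds}

With $Q(\zeta)=\Gamma(\zeta+s)/\Gamma(\zeta)$ we have
\begin{equation}\label{eq:muQ}
\mu_k(z)=4^s\,Q\Big(\frac{k-z}{2}\Big)\,Q\Big(\frac{k+z+n}{2}-s\Big).
\end{equation}

\begin{lem}\label{l:symbol}
(i) The function $\mu_k$ has a simple pole at each point $z=k+2s+2l$, $l\in\N_0$.

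\noindent
(ii) Let $\tau=\re z\ge2s+1$ and $1\le d\le\tau$. If $\dist(z,k+\N_0)\ge1/4$ and $1+|k-z|\ge d$, then
\begin{equation}\label{eq:lower}
|k+z|^{2s}\le C_0\Big(\frac\tau d\Big)^s|\mu_k(z)| .
\end{equation}
\end{lem}

\begin{proof}
At $z=k+2s+2l$ the first Gamma function in the numerator of \eqref{eq:mu} has a simple pole. The other three have the arguments $k+l+n/2+s$, $-s-l$ and $k+l+n/2$. They are finite and nonzero, since $s\notin\N$. This proves (i).

For (ii), Lemma \ref{l:Q} (i) and \eqref{eq:muQ} give $|k+z|^s(1+|k-z|)^s\le C_0|\mu_k(z)|$. If $|k+z|\le4\tau$, then $1+|k-z|\ge d\ge d|k+z|/(4\tau)$. Otherwise $|k-z|\ge|k+z|-2\tau\ge|k+z|/2$. In both cases \eqref{eq:lower} follows.
\end{proof}

\section{The Mellin transform of a flat solution}\label{s:3}

In this section and the next, $u$ is a flat solution under the assumptions of Theorem \ref{t:main} (A). The constant $\varepsilon_0$ will be chosen in \S\ref{s:5}. We derive an equation for the Mellin transform in a right half-plane and read off its zeros.

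\subsection{Normalization}

After a dilation we may assume that $\overline{B_4}\subset\Omega$ and that, in $B_1$,
\[
q_j\le r^{j-2s}e_j(t)+W_j,\qquad
e_j(t)=\begin{cases}A,& j<s,\\ \varepsilon_0(1+t)^{s-j},& s<j<2s.\end{cases}
\]
Take $\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$, and put
\[
v=\chi u,\qquad w=(1-\chi)u,\qquad f=\Ds u,\qquad g=\Ds v,\qquad F=r^{2s}f\,1_{B_1}.
\]
Then $v\in H^{2s}(\R^n)$, $g\in L^2(\R^n)$, and $g=O(|x|^{-n-2s})$ at infinity. The inequality \eqref{eq:ineq} yields
\begin{equation}\label{eq:F}
|F|\le 1_{\{t>0\}}\sum_{j<2s}\big(e_j(t)+r^{2s-j}W_j\big)\,|r^j\nabla^jv| .
\end{equation}
We set $\delta=\min_j(2s-j-n/p_j)>0$.

\begin{prop}\label{p:flat}
The norm $Y(\tau)=\|e^{\tau t}F\|_{L^2(\Cy)}$ is finite for every $\tau$.
\end{prop}

\begin{proof}
Let $\sigma=2s-\delta/2$, so that $\sigma>j+n/p_j$ for all $j$. By \eqref{eq:F} and the H\"older and Sobolev inequalities, the $L^2(\Cy)$ norm of $F$ over $\{\rho/2<|x|<\rho\}$, $\rho\le1$, is at most
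\[
C\|u(\rho\,\cdot)\|_{H^\sigma(B_1)}\le C\|u(\rho\,\cdot)\|_{L^2(B_1)}^{1-\sigma/2s}\,\|u(\rho\,\cdot)\|_{H^{2s}(B_1)}^{\sigma/2s}.
\]
The last norm is $O(\rho^{-n/2})$, and the $L^2$ norm is $O(\rho^N)$ for every $N$.
\end{proof}

\subsection{The equation in the half-plane}

In $B_2$ we have $g=f-h$, where
\[
h(x)=\Ds w(x)=c_{n,s}\int\frac{w(y)}{|x-y|^{n+2s}}\,dy .
\]
We expand the kernel in the Gegenbauer polynomials $C_N^{(n/2+s)}$, which are bounded by $C_0(1+N)^{n+2s}$ on $[-1,1]$. This gives $h=\sum_{N\ge0}h_N$ in $\overline{B_1}$, where $h_N$ is a homogeneous polynomial of degree $N$ and
\begin{equation}\label{eq:hN}
\sup_{\Sp}|h_N|\le C_0(1+N)^{n+2s}\,2^{-N}\|w\|_{L^1_s}.
\end{equation}
This estimate holds for every $w\in L^1_s$ that vanishes in $B_2$. Note that $\Pi_kh_N=0$ for $N<k$.

\begin{prop}\label{p:eq}
Let $G^{\mathrm{out}}=r^{2s}g\,1_{\{r>1\}}$. As meromorphic functions in $\re z>-n$,
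\begin{equation}\label{eq:main}
\mu_k(z)\tilde v_k(z)=\tilde F_k(z)+\tilde G^{\mathrm{out}}_k(z)+\sum_{N\ge k}\frac{\Pi_kh_N}{z-N-2s}.
\end{equation}
\end{prop}

\begin{proof}
We have $r^{2s}g=F+G^{\mathrm{out}}-r^{2s}h1_{B_1}$, and $\int_0^1r^{N+2s-z-1}dr=(N+2s-z)^{-1}$ for $\re z<2s$. Hence Lemma \ref{l:polar} gives \eqref{eq:main} in the strip of \eqref{eq:polar}. The function $\tilde F_k$ is entire by Proposition \ref{p:flat}. The function $\tilde G_k^{\mathrm{out}}$ is holomorphic in $\re z>-n$, and the series is meromorphic by \eqref{eq:hN}. The identity thus continues to the half-plane.
\end{proof}

\subsection{The forced zeros}

The kernel of $\Pi_k$ has $L^2(\Sp)$ norm at most $C_0(1+k)^{n/2}$ in each variable. So $\tilde w_k$ is holomorphic in $\re z>2s$, continuous up to the boundary, and
\begin{equation}\label{eq:w}
\|\tilde w_k(z)\|\le C_0(1+k)^{n/2}\|w\|_{L^1_s},\qquad\re z\ge2s .
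\end{equation}
In particular $\tilde u_k=\tilde v_k+\tilde w_k$ is defined for $\re z\ge2s$.

\begin{prop}\label{p:zeros}
For all $k,l\in\N_0$ we have $\tilde u_k(k+2s+2l)=0$.
\end{prop}

\begin{proof}
Let $N=k+2l$ and $z_0=N+2s$. Let $\varrho$ be the residue of $\mu_k$ at $z_0$, which is nonzero by Lemma \ref{l:symbol} (i). Comparing residues in \eqref{eq:main}, we find $\varrho\,\tilde v_k(z_0)=\Pi_kh_N$.

We claim that $\varrho\,\tilde w_k(z_0)=-\Pi_kh_N$. By \eqref{eq:hN} and \eqref{eq:w}, both sides depend continuously on $w$ in $L^1_s$. So we may assume that $w\in C_c^\infty(\{|y|>2\})$. Then Lemma \ref{l:polar} applies to $w$, and $\Ds w=h$ in $B_1$. As in the proof of Proposition \ref{p:eq},
\[
\mu_k(z)\tilde w_k(z)+\sum_{N'\ge k}\frac{\Pi_kh_{N'}}{z-N'-2s}
\]
is holomorphic in $\re z>-n$. Its residue at $z_0$ vanishes, which is the claim. Adding the two identities gives $\varrho\,\tilde u_k(z_0)=0$.
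\end{proof}

\section{Weighted estimates}\label{s:4}

For $\tau\ge1$ and a measurable set $\Sigma\subset\N_0\times\R$, we define
\[
X(\tau;\Sigma)^2=\sum_k\int_{\{\xi:\,(k,\xi)\in\Sigma\}}|k+z|^{4s}\,\|\tilde v_k(z)\|^2d\xi,\qquad z=\tau+i\xi,
\]
and $X(\tau)=X(\tau;\N_0\times\R)$. We bound $X$ by $Y$ using the symbol, and $Y$ by $X$ using the differential inequality.

\subsection{The estimate from the symbol}

\begin{prop}\label{p:XY}
Let $\tau\ge2s+1$ and $1\le d\le\tau$. Assume that every $(k,\xi)\in\Sigma$ satisfies
\[
\dist(z,k+\N_0)\ge\tfrac14,\qquad\dist(z,k+2s+\N_0)\ge\tfrac14,\qquad1+|k-z|\ge d .
\]
Then
\begin{equation}\label{eq:XY}
X(\tau;\Sigma)\le\Big(\frac\tau d\Big)^s\big(C_0Y(\tau)+C\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:lower} it suffices to bound the right-hand side of \eqref{eq:main} in $L^2(\Sigma)$. By \eqref{eq:Pl}, the first term contributes at most $\sqrt{2\pi}\,Y(\tau)$. The second contributes at most $\sqrt{2\pi}\,\|G^{\mathrm{out}}\|_{L^2(\Cy)}<\infty$, since $t<0$ on its support. On $\Sigma$ we have $|z-N-2s|\ge\max\{1/4,|\xi|\}$ for $N\ge k$. So the series contributes at most $4\sum_N\|h_N\|$, which is finite by \eqref{eq:hN}.
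\end{proof}

Fix $\tau_0\ge2s+1$ at distance at least $1/4$ from $\mathbb Z\cup(2s+\mathbb Z)$. Taking $d=1$ in \eqref{eq:XY}, we get
\begin{equation}\label{eq:Carleman}
X(\tau)\le\tau^s\big(C_0Y(\tau)+C\big)<\infty,\qquad\tau\in\tau_0+\N_0 .
\end{equation}

\begin{prop}\label{p:convex}
The function $X$ is finite and logarithmically convex on $[\tau_0,\infty)$.
\end{prop}

\begin{proof}
For $\nu>0$ and $k_1\in\N$, consider
\[
\Phi(z)=e^{\nu z^2}\sum_{k\le k_1}(k+z)^{2s}\tilde v_k(z).
\]
This function is holomorphic in $\re z>0$ and has Gaussian decay in vertical strips. By Cauchy's theorem, its inverse Mellin transform $U$ does not depend on the line of integration. So
\[
\int\|\Phi(\tau+i\xi)\|^2d\xi=2\pi\|e^{\tau t}U\|^2_{L^2(\Cy)},
\]
which is logarithmically convex in $\tau$ by H\"older's inequality. Letting $\nu\to0$ and $k_1\to\infty$, we obtain
\[
X(\vartheta\tau_1+(1-\vartheta)\tau_2)\le X(\tau_1)^\vartheta X(\tau_2)^{1-\vartheta},\qquad 0<\vartheta<1 .
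\]
Finiteness then follows from \eqref{eq:Carleman}.
\end{proof}

\subsection{The estimate from the inequality}

\begin{prop}\label{p:YX}
For $\tau\ge\tau_0+1$ and $T\ge1$,
\begin{equation}\label{eq:YX}
Y(\tau)\le\Big(C_0\varepsilon_0\sum_{s<j<2s}T^{s-j}\tau^{j-2s}+C\tau^{\lfloor s\rfloor-2s}+Ce^{-\delta T}\Big)X(\tau)+Ce^{T}X(\tau-1).
\end{equation}
\end{prop}

\begin{proof}
For $|\alpha|=j$ we can write $r^j\partial^\alpha=\sum_{l=0}^jD_l\,\partial_t^l$, where $D_l$ is a differential operator on $\Sp$ of order at most $j-l$ with smooth coefficients. Under the Mellin transform, $\partial_t$ becomes multiplication by $-z$. On $\re z=\tau\ge1$, each of $|z|$, $|\xi|$, $1+k$ and $\tau$ is at most $|k+z|$. Therefore
\begin{equation}\label{eq:der}
\|e^{\tau t}r^j\nabla^jv\|_{L^2(\Cy)}\le C_0\tau^{j-2s}X(\tau),\qquad
\|e^{\tau t}r^j\nabla^jv\|_{H^{2s-j}(\Cy)}\le C_0X(\tau).
\end{equation}
Since $2s-j>n/p_j$, the space $H^{2s-j}(\Cy)$ embeds into $L^{p}(\Cy)$ with $1/p=1/2-1/p_j$. Moreover, for $T'\ge0$,
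\[
\|r^{2s-j}W_j\|_{L^{p_j}(\Cy\cap\{t>T'\})}\le e^{-\delta T'}\|W_j\|_{L^{p_j}(B_1)}.
\]

We insert these bounds in \eqref{eq:F}. On $\{t>T\}$ we have $e_j\le\varepsilon_0T^{s-j}$ for $j>s$, and H\"older's inequality gives the first term of \eqref{eq:YX}. On $\{0<t<T\}$ we use $e^{\tau t}\le e^Te^{(\tau-1)t}$. The same bounds, with $\tau-1$ in place of $\tau$ and $T'=0$, give the second term.
\end{proof}

\section{Uniqueness}\label{s:5}

We now prove statements (A) and (B). We fix
\[
R_0=\max\{200,32s\},\qquad\kappa=\frac1{512R_0}.
\]
In Propositions \ref{p:growth}--\ref{p:lines} we assume, for a contradiction, that $u$ does not vanish a.e. in any neighborhood of the origin. Then $X(\tau)\ge e^{a\tau}\|v\|_{L^2(\Cy\cap\{t>a\})}$, and the last norm is positive for every $a>0$. So the convex function $M=\log X$ satisfies
\begin{equation}\label{eq:super}
M(\tau)/\tau\to\infty\quad\text{as }\tau\to\infty .
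\end{equation}

\subsection{The quadratic bound}

\begin{prop}\label{p:growth}
If $\varepsilon_0$ is small, depending only on $n$ and $s$, then $M(\tau)\le\kappa\tau^2$ for all large $\tau$.
\end{prop}

\begin{proof}
For large $\tau\in\tau_0+\N$ we combine \eqref{eq:Carleman} with \eqref{eq:YX}, taking $T=\kappa\tau$. For $s<j<2s$ we have
\[
\tau^s\,T^{s-j}\tau^{j-2s}=\kappa^{s-j}\le\kappa^{-s}.
\]
Also $\tau^{\lfloor s\rfloor-s}\to0$ and $\tau^se^{-\delta\kappa\tau}\to0$. Hence
\[
X(\tau)\le\big(C_0\varepsilon_0\kappa^{-s}+o(1)\big)X(\tau)+C\tau^s\big(e^{\kappa\tau}X(\tau-1)+1\big).
\]
We require $C_0\varepsilon_0\kappa^{-s}\le1/4$ and absorb the first term. Since $X(\tau-1)\ge1$ for large $\tau$, we get $M(\tau)\le M(\tau-1)+\kappa\tau+O(\log\tau)$. Summation gives $M(\tau)\le\kappa\tau^2/2+O(\tau\log\tau)$ on $\tau_0+\N$. By convexity the same bound holds for all large $\tau$.
\end{proof}

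\subsection{Low frequencies}

The next proposition is the core of the proof. On a line where $M$ lies below a wide parabola, the forced zeros remove most of the mass at low frequencies.

\begin{prop}\label{p:low}
Let $\tau$ be sufficiently large, let $128R_0\le K\le\tau$, and let $T\in\R$. Assume that
\begin{equation}\label{eq:touch}
X(\tau+\eta)\le X(\tau)\exp\Big(T\eta+\frac{2\eta^2}{K}\Big),\qquad|\eta|\le\frac\tau2 .
\end{equation}
Set $d=K/2048$ and $\Sigma_{\mathrm{low}}=\{(k,\xi):k\le\tau+d,\ |\xi|\le d\}$. Then $X(\tau;\Sigma_{\mathrm{low}})\le X(\tau)/4$.
\end{prop}

\begin{proof}
Put $R=K/128$. Then $R_0\le R\le\tau/2$ and $d=R/16\ge2s$. For $k\le\tau+d$ define
\[
\Psi_k(z)=(k+z)^{2s}e^{-T(z-\tau)}\tilde u_k(z),\qquad z\in D=\{|z-\tau|\le R\}.
\]

We first bound $\Psi_k$ in $L^2(D)$. Let $|\eta|\le R$. By \eqref{eq:w} and \eqref{eq:super}, for large $\tau$,
\begin{equation}\label{eq:wsmall}
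\sum_{k\le\tau+d}\int_{|\xi|\le R}|k+z|^{4s}\|\tilde w_k(z)\|^2d\xi\le C\tau^{4s+n+2}\le\frac{X(\tau+\eta)^2}{100},\qquad z=\tau+\eta+i\xi .
\end{equation}
So the same expression with $\tilde u_k$ in place of $\tilde w_k$ is at most $4X(\tau+\eta)^2$. We use \eqref{eq:touch} and integrate in $\eta$. Since $4R^2/K=R/32$, we obtain
\begin{equation}\label{eq:area}
\sum_{k\le\tau+d}\iint_D\|\Psi_k\|^2\le8R\,e^{R/32}X(\tau)^2 .
\end{equation}

We next use the zeros. For $k\le\tau+d$ we have $k+2s\le\tau+R/8$. By Proposition \ref{p:zeros}, $\Psi_k$ has at least $R/16-1$ zeros in the interval $[\tau+R/8,\tau+R/4]$. We divide $\Psi_k$ by the corresponding Blaschke product of the disc $|z-\tau|\le R/2$. For $|z-\tau|\le d$, each Blaschke factor has modulus at most
\[
\frac{1/8+1/2}{1+1/16}=\frac{10}{17}<e^{-1/2}.
\]
The maximum principle and the mean value inequality give, for $|z-\tau|\le d$,
\[
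\|\Psi_k(z)\|^2\le e^{1-R/16}\sup_{|z'-\tau|\le R/2}\|\Psi_k(z')\|^2\le e^{1-R/16}\,\frac{4}{\pi R^2}\iint_D\|\Psi_k\|^2 .
\]
We sum over $k$, integrate along $z=\tau+i\xi$ with $|\xi|\le d$, and apply \eqref{eq:area}. As $R\ge200$,
\[
\sum_{k\le\tau+d}\int_{|\xi|\le d}|k+z|^{4s}\|\tilde u_k(z)\|^2d\xi\le\frac{4e}{\pi}e^{-R/32}X(\tau)^2\le\frac{X(\tau)^2}{64}.
\]
Together with \eqref{eq:wsmall} for $\eta=0$, this gives $X(\tau;\Sigma_{\mathrm{low}})\le(1/8+1/10)X(\tau)$.
\end{proof}

\subsection{The choice of lines}

\begin{prop}\label{p:lines}
Let $\varepsilon_0$ be as in Proposition \ref{p:growth}. There is a sequence of pairs $(\tau,T)$ with $T\to\infty$ and $T\le4\kappa\tau$ for which \eqref{eq:touch} holds with $K=\tau/T$.
\end{prop}

\begin{proof}
Let $\lambda>0$. By Proposition \ref{p:growth}, the function $M(\sigma)-\lambda\sigma^3$ attains its maximum over $[\tau_0+1,\infty)$ at some point $\tau$. Since $M$ is continuous and unbounded there, $\tau\to\infty$ as $\lambda\to0$. Put $T=3\lambda\tau^2$. For small $\lambda$ and $|\eta|\le\tau/2$,
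\[
M(\tau+\eta)-M(\tau)\le\lambda\big((\tau+\eta)^3-\tau^3\big)\le T\eta+\frac{2T}{\tau}\eta^2,
\]
which is \eqref{eq:touch}.

As $M$ is convex, this inequality also forces $M'(\tau)=T$. Thus $T\ge(M(\tau)-M(\tau_0))/(\tau-\tau_0)$, which tends to infinity by \eqref{eq:super}. Finally, $T\tau\le M(2\tau)-M(\tau)\le4\kappa\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (A)]
Suppose first that $u$ does not vanish a.e. in any neighborhood of the origin. Take $(\tau,T)$ from Proposition \ref{p:lines}. Then $K=\tau/T\ge1/(4\kappa)=128R_0$, and $K\le\tau$ eventually. So Proposition \ref{p:low} gives $X(\tau;\Sigma_{\mathrm{low}})\le X(\tau)/4$.

Let $\Sigma$ be the complement of $\Sigma_{\mathrm{low}}$. For $(k,\xi)\in\Sigma$, the point $z$ is at distance more than $d\ge1$ from the half-line $[k,\infty)$. Hence Proposition \ref{p:XY} applies, with $\tau/d=2048\,T$:
\[
X(\tau;\Sigma)\le C_0T^sY(\tau)+CT^s .
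\]
We estimate $Y(\tau)$ by \eqref{eq:YX} with $T/2$ in place of $T$. Since $T\le\tau$ and $T\to\infty$, we have
\[
T^s\,T^{s-j}\tau^{j-2s}=\Big(\frac T\tau\Big)^{2s-j}\le1,\qquad T^s\tau^{\lfloor s\rfloor-2s}\to0,\qquad T^se^{-\delta T/2}\to0 .
\]
By \eqref{eq:touch} with $\eta=-1$,
\[
T^se^{T/2}X(\tau-1)\le T^se^{-T/2+2/K}X(\tau)=o(X(\tau)).
\]
Also $T^s=o(X(\tau))$ by \eqref{eq:super}. Altogether,
\[
X(\tau;\Sigma)\le\big(C_0\varepsilon_0+o(1)\big)X(\tau).
\]
We require, in addition, that $C_0\varepsilon_0\le1/4$. Then $X(\tau)\le(1/2+o(1))X(\tau)$, which is impossible because $0<X(\tau)<\infty$.

Thus $u=0$ a.e. near the origin. Let $\Theta\in\mathcal H_k$, and push the finite measure $u(y)|y|^{-n-2s-k}\Theta(y/|y|)\,dy$ forward by $y\mapsto|y|^{-2}$. The resulting measure on $\R$ has compact support. All its moments vanish by Proposition \ref{p:zeros}, so it is zero. Therefore $\Pi_k[u(r\,\cdot)]=0$ for all $k$ and a.e. $r$, and $u=0$ a.e.
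\end{proof}

\begin{rem}\label{r:top}
Suppose that $2s$ is an odd integer. For the terms with coefficients $e_j$, the strict inequality $j<2s$ was used only in Proposition \ref{p:flat}. So (A) remains true with an additional term $\varepsilon_0|\log|x||^{-s}|\nabla^{2s}u|$ in \eqref{eq:ineq}, provided that $\nabla^{2s}u$ is flat as well. This proviso is automatic for smooth $u$. By (C), the smallness of $\varepsilon_0$ is again necessary in the plane.
\end{rem}

\subsection{Sets of positive measure}

We show that a solution is flat at every density point of its zero set.

\begin{proof}[Proof of Theorem \ref{t:main} (B)]
Let $Z\subset\Omega$ be the given set of positive measure. We place a density point of $Z$ at the origin and dilate, so that $\overline{B_4}\subset\Omega$ and $|Z\cap B_r|\ge|B_r|/2$ for $r\le1$. Define $v$, $f$, $g$, $h$ and $\delta$ as in \S\ref{s:3}; these definitions do not use flatness. Set
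\[
\phi(r)=r^{2s-n/2}\|f\|_{L^2(B_r)},\qquad
a(r)=\begin{cases}\|u(r\,\cdot)\|_{H^{2s}(B_1)}&\text{in case (i)},\\ \inf_{c\in\mathbb C}\|u(r\,\cdot)-c\|_{H^{2s}(B_1)}&\text{in case (ii)}.\end{cases}
\]
In both cases, \eqref{eq:ineq} and the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:phia}
\phi(r)\le Cr^\delta a(r),\qquad r\le1 .
\end{equation}

Fix an integer $N>2s$; constants may now depend on $N$. Let $r=2^{-i}$ with $i\ge1$. Take $\psi\in C_c^\infty(\R^n)$ equal to $1$ near the origin, and write $D=-i\nabla$ in Fourier multipliers. Put
\[
f_r=f1_{B_{2r}},\qquad v_r=(1-\psi(rD))|D|^{-2s}f_r .
\]
By scaling, $\|v_r(r\,\cdot)\|_{H^{2s}(\R^n)}\le C\phi(2r)$.

For $|\alpha|=N$, the operator $\mathcal K_\alpha=\partial^\alpha|D|^{-2s}$ has a kernel that is smooth and homogeneous of degree $2s-N-n$ away from the origin. The function $g'=g-f1_{B_1}$ lies in $L^2(\R^n)$ and equals the smooth function $-h$ in $B_1$. We have
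\[
\partial^\alpha(v-v_r)=\mathcal K_\alpha\psi(rD)f_r+\mathcal K_\alpha(f1_{B_1\setminus B_{2r}})+\mathcal K_\alpha g' .
\]
In $B_r$, the first term is bounded by $Cr^{-N}\phi(2r)$, by the Cauchy--Schwarz inequality on the Fourier side. The second is bounded by $C\sum_{l<i}2^{lN}\phi(2^{-l})$, by the kernel bound. The third is bounded by $C$, because $g'$ is smooth in $B_1$. Taylor's formula now gives a polynomial $P$ of degree less than $N$ such that
\begin{equation}\label{eq:Taylor}
\|u(r\,\cdot)-P\|_{H^{2s}(B_1)}\le Cr^N\Big(1+\sum_{l=0}^{i-1}2^{lN}\phi(2^{-l})\Big).
\end{equation}

The set $Z'=r^{-1}Z\cap B_1$ fills at least half of $B_1$. For polynomials of degree less than $N$, compactness gives
\[
\|P\|_{H^{2s}(B_1)}\le C\|P\|_{L^2(Z')},\qquad\inf_c\|P-c\|_{H^{2s}(B_1)}\le C\|\nabla P\|_{L^2(Z')},
\]
uniformly over such sets. On $Z'$ the function $u(r\,\cdot)$ vanishes in case (i), and its gradient vanishes in case (ii). So $a(r)$ is also bounded by the right-hand side of \eqref{eq:Taylor}. By \eqref{eq:phia}, the numbers $a_i=2^{iN}a(2^{-i})$ satisfy
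\[
a_i\le C\Big(1+\sum_{l<i}2^{-\delta l}a_l\Big).
\]
The discrete Gronwall inequality shows that $(a_i)$ is bounded. Thus $a(2^{-i})=O(2^{-iN})$ for every $N$.

In case (i), $u$ is flat and (A) applies. In case (ii), the averages of $u$ over $B_{2^{-i}}$ converge to a constant $c$ faster than any power of $2^{-i}$. So $u-c$ is flat. It solves \eqref{eq:ineq} because $q_0=0$, and (A) gives $u=c$.
\end{proof}

\section{Non-uniqueness}\label{s:6}

We construct the function in statement (C). Here $n=2$ and $x=re^{i\theta}$. The parameter $L\ge20$ will be fixed later. Constants $C$ and $c$ depend on $s$ and on the number of derivatives, and depend on $L$ only where indicated.

\subsection{The wave packets}

For an integer $m\ge1$ and a holomorphic function $B$, we define
\[
I_m[B](t)=\frac1{2\pi i}\int\exp\Big(Lm^2+2Lm\zeta+\frac L2\zeta^2\Big)B(\zeta)\,e^{-(m+\zeta)t}\,d\zeta ,
\]
where the integral is taken upward along a vertical line. This is an inverse Mellin transform in the variable $z=m+\zeta$.

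\begin{prop}\label{p:packet}
Let $y=t-2Lm$. Assume that $B$ is holomorphic and $|B(\zeta)|\le\Lambda e^{|\zeta|^2}$ in a closed vertical strip containing the line of integration and the point $y/L$. Then
\begin{align}
I_m[B](t)&=\frac1{2\pi}\,e^{-\frac{t^2}{4L}}\,e^{-\frac{y^2}{4L}}\int_\R e^{-\frac L2\xi^2}B\Big(\frac yL+i\xi\Big)d\xi,\label{eq:saddle}\\
|I_m[B](t)|&\le C\Lambda L^{-\frac12}\,e^{-\frac{t^2}{4L}}\,e^{-\frac{y^2}{5L}} .\label{eq:packet}
\end{align}
\end{prop}

\begin{proof}
The total exponent equals $(y^2-t^2)/(4L)-y\zeta+L\zeta^2/2$. Moving the line to $\re\zeta=y/L$ gives \eqref{eq:saddle}. Since $1/(4L)-1/L^2\ge1/(5L)$, we obtain \eqref{eq:packet}.
\end{proof}

We set
\[
B_0(\zeta)=\frac1{\Gamma(s+1-\zeta/2)},\qquad u_m=I_m[B_0](t)\,e^{i(-1)^m(m+2)\theta},\qquad u=\sum_{m\ge1}u_m .
\]
The zeros of $B_0$ are the points where $z=m+\zeta$ lies in $m+2+2s+2\N_0$. These are the poles of $\mu_{m+2}$ from Lemma \ref{l:symbol} (i).

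The function $B_0$ is entire of order one, so $(1+|\zeta|)^l|B_0(\zeta)|\le C_le^{|\zeta|^2}$ for every $l$. By \eqref{eq:packet}, for all $t\in\R$,
\[
|r^l\nabla^lu_m|\le C_l\,m^l\exp\Big(-\frac{t^2}{4L}-\frac{(t-2Lm)^2}{5L}\Big)\le C_l\,m^le^{-cLm^2}e^{-\frac{t^2}{8L}} .
\]
Hence each $u_m$ is a flat Schwartz function, the series converges in $\mathcal S(\R^2)$, and $u$ is flat at the origin.

\subsection{The upper bound}

\begin{prop}\label{p:upper}
For $t\ge1$ we have $|r^{2s}\Ds u|\le C_L\,t^se^{-t^2/4L}$.
\end{prop}

\begin{proof}
By Lemma \ref{l:polar} and Mellin inversion,
\[
r^{2s}\Ds u_m=I_m[B](t)\,e^{i(-1)^m(m+2)\theta},
\]
where the line of integration lies in $2s-2<m+\re\zeta<2s-1$ and
\[
B(\zeta)=\mu_{m+2}(m+\zeta)B_0(\zeta)=4^s\,\frac{Q(m+2+\zeta/2-s)}{\Gamma(1-\zeta/2)} .
\]
This function is holomorphic in $\re\zeta\ge-2m-1$. By Lemma \ref{l:Q} (ii), it satisfies $|B(\zeta)|\le Cm^se^{|\zeta|^2}$ there. This half-plane contains the line of integration, and it contains $y/L=t/L-2m$ when $t\ge0$. So \eqref{eq:packet} applies, and
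\[
|r^{2s}\Ds u|\le Ce^{-\frac{t^2}{4L}}\sum_{m\ge1}m^se^{-\frac{(t-2Lm)^2}{5L}}\le C_L\,t^se^{-\frac{t^2}{4L}} .\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{p:lowerb}
Let $j\ge1$. If $L$ is large enough, then $|r^j\nabla^ju|\ge c_L\,t^je^{-t^2/4L}$ for all large $t$, with $c_L>0$.
\end{prop}

\begin{proof}
Let $m$ be an integer with $|t-2Lm|\le L$. We assume that $m$ is even and use $\partial=(\partial_1-i\partial_2)/2$. For odd $m$ the same argument applies with $\bar\partial$. For $l\in\mathbb Z$,
\[
r^j\partial^j\big(r^ze^{il\theta}\big)=r^ze^{i(l-j)\theta}\prod_{\nu=0}^{j-1}\Big(\frac{z+l}{2}-\nu\Big).
\]
Hence $|r^j\partial^ju_{m'}|=|I_{m'}[P_{m'}B_0]|$, where
\[
P_{m'}(\zeta)=\prod_{\nu=0}^{j-1}\Big(m'+1+\frac\zeta2-\nu\Big)\quad(m'\text{ even}),\qquad
P_{m'}(\zeta)=\prod_{\nu=0}^{j-1}\Big(\frac\zeta2-1-\nu\Big)\quad(m'\text{ odd}).
\]
Put $E=L^{-1/2}e^{-t^2/4L}$. We estimate three kinds of terms.

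\emph{The term $m'=m$.} The function $B_0$ is positive on $[-1,1]$. As $L\to\infty$,
\[
\sqrt{\frac{L}{2\pi}}\int_\R e^{-\frac L2\xi^2}B_0(a+i\xi)\,d\xi\to B_0(a)\quad\text{uniformly for }|a|\le1 .
\]
So \eqref{eq:saddle} gives $|I_m[B_0]|\ge ce^{-L/4}E$ for large $L$. Since $|P_m(\zeta)-m^j|\le Cm^{j-1}(1+|\zeta|)^j$, the bound \eqref{eq:packet} yields
\[
|r^j\partial^ju_m|\ge\big(c\,e^{-L/4}m^j-Cm^{j-1}\big)E .
\]

\emph{Even $m'\ne m$.} Here $|m'-m|\ge2$, so $|t-2Lm'|\ge\frac32L|m'-m|$. Also $m'\le m(1+|m'-m|)$. By \eqref{eq:packet}, these terms add up to at most
\[
Cm^jE\sum_{|\nu|\ge2}(1+|\nu|)^je^{-\frac25L\nu^2}\le Ce^{-8L/5}m^jE .
\]

\emph{Odd $m'$.} The polynomial $P_{m'}$ does not depend on $m'$. By \eqref{eq:packet}, these terms add up to at most $CE$.

We fix $L$ so large that $Ce^{-8L/5}\le\frac c2e^{-L/4}$. Then
\[
|r^j\partial^ju|\ge\Big(\frac c2e^{-L/4}m^j-Cm^{j-1}\Big)E .
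\]
Since $m/t\to1/(2L)$ as $t\to\infty$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (C)]
Fix $L$ as in Proposition \ref{p:lowerb}. Then $u$ is a flat Schwartz function, and $u\not\equiv0$. By Propositions \ref{p:upper} and \ref{p:lowerb}, for large $t=|\log|x||$,
\[
|r^{2s}\Ds u|\le C_L\,t^{s-j}\,|r^j\nabla^ju| .
\]
This is \eqref{eq:counter}.
\end{proof}

\appendix

\section{The ratio of two Gamma functions}\label{a:A}

We prove the bounds on $Q(\zeta)=\Gamma(\zeta+s)/\Gamma(\zeta)$ used in \S\ref{s:2} and \S\ref{s:6}.

\begin{lem}\label{l:Q}
There is $C>0$, depending only on $s$, such that the following hold.

\noindent
(i) If $\dist(\zeta,-\N_0)\ge1/8$, then $|Q(\zeta)|\ge C^{-1}(1+|\zeta|)^s$, where $|Q|=\infty$ at a pole.

\noindent
(ii) If $\re\zeta\ge1-s$, then $|Q(\zeta)|\le C(1+|\zeta|)^s$.
\end{lem}

\begin{proof}
The zeros of $Q$ lie in $-\N_0$ and its poles lie in $-s-\N_0$. So both statements hold on bounded sets. By Stirling's formula, $\zeta^{-s}Q(\zeta)\to1$ as $|\zeta|\to\infty$ in $|\arg\zeta|\le3\pi/4$. This proves (ii), and it proves (i) for $\re\zeta\ge0$.

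For $\re\zeta\le0$, the reflection formula gives
\[
Q(\zeta)=\frac{\sin\pi\zeta}{\sin\pi(\zeta+s)}\,Q(1-s-\zeta).
\]
The modulus of the quotient of sines is bounded below when $\dist(\zeta,\mathbb Z)\ge1/8$. The last factor has modulus comparable to $|\zeta|^s$ for large $|\zeta|$, again by Stirling's formula.
\end{proof}

\begin{thebibliography}{CMRU22}

\bibitem[AB94]{AB94}
S.~Alinhac and M.~S. Baouendi.
A counterexample to strong uniqueness for partial differential equations of Schr\"odinger's type.
{\em Comm. Partial Differential Equations}, 19:1727--1733, (1994).

\bibitem[AGJ25]{AGJ25}
K.~Abe, J.~G\'omez-Serrano, and I.-J. Jeong.
Homogeneous steady states for the generalized surface quasi-geostrophic equations.
arXiv:2510.03009.

\bibitem[Aro57]{Aro57}
N.~Aronszajn.
A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order.
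{\em J. Math. Pures Appl.}, 36:235--249, (1957).

\bibitem[CG99]{CG99}
F.~Colombini and C.~Grammatico.
Some remarks on strong unique continuation for the Laplace operator and its powers.
{\em Comm. Partial Differential Equations}, 24:1079--1094, (1999).

\bibitem[CK10]{CK10}
F.~Colombini and H.~Koch.
Strong unique continuation for products of elliptic operators of second order.
{\em Trans. Amer. Math. Soc.}, 362:345--355, (2010).

\bibitem[CLR20]{CLR20}
M.~Ceki\'c, Y.-H. Lin, and A.~R\"uland.
The Calder\'on problem for the fractional Schr\"odinger equation with drift.
{\em Calc. Var. Partial Differential Equations}, 59:91, (2020).

\bibitem[CMRU22]{CMRU22}
G.~Covi, K.~M\"onkk\"onen, J.~Railo, and G.~Uhlmann.
The higher order fractional Calder\'on problem for linear local operators: uniqueness.
{\em Adv. Math.}, 399:108246, (2022).

\bibitem[CV10]{CV10}
L.~Caffarelli and A.~Vasseur.
Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation.
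{\em Ann. of Math. (2)}, 171:1903--1930, (2010).

\bibitem[CZ61]{CZ61}
A.~P. Calder\'on and A.~Zygmund.
Local properties of solutions of elliptic partial differential equations.
{\em Studia Math.}, 20:171--225, (1961).

\bibitem[dFG92]{dFG92}
D.~G. de~Figueiredo and J.-P. Gossez.
Strict monotonicity of eigenvalues and unique continuation.
{\em Comm. Partial Differential Equations}, 17:339--346, (1992).

\bibitem[FF14]{FF14}
M.~M. Fall and V.~Felli.
Unique continuation property and local asymptotics of solutions to fractional elliptic equations.
{\em Comm. Partial Differential Equations}, 39:354--397, (2014).

\bibitem[GFR19]{GFR19}
M.~\'A. Garc\'ia-Ferrero and A.~R\"uland.
Strong unique continuation for the higher order fractional Laplacian.
{\em Math. Eng.}, 1:715--774, (2019).

\bibitem[GRSU20]{GRSU20}
T.~Ghosh, A.~R\"uland, M.~Salo, and G.~Uhlmann.
Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement.
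{\em J. Funct. Anal.}, 279:108505, (2020).

\bibitem[GSU20]{GSU20}
T.~Ghosh, M.~Salo, and G.~Uhlmann.
The Calder\'on problem for the fractional Schr\"odinger equation.
{\em Anal. PDE}, 13:455--475, (2020).

\bibitem[JK85]{JK85}
D.~Jerison and C.~E. Kenig.
Unique continuation and absence of positive eigenvalues for Schr\"odinger operators. With an appendix by E.~M. Stein.
{\em Ann. of Math. (2)}, 121:463--494, (1985).

\bibitem[KT01]{KT01}
H.~Koch and D.~Tataru.
Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients.
{\em Comm. Pure Appl. Math.}, 54:339--360, (2001).

\bibitem[Pra26]{Pra26}
H.~Prasad.
Strong unique continuation for fractional Schr\"odinger operators.
arXiv:2608.30232.

\bibitem[Pro60]{Pro60}
M.~H. Protter.
Unique continuation for elliptic equations.
{\em Trans. Amer. Math. Soc.}, 95:81--91, (1960).

\bibitem[Reg97]{Reg97}
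R.~Regbaoui.
Strong uniqueness for second order differential operators.
{\em J. Differential Equations}, 141:201--217, (1997).

\bibitem[Rie38]{Rie38}
M.~Riesz.
Int\'egrales de Riemann--Liouville et potentiels.
{\em Acta Sci. Math. (Szeged)}, 9:1--42, (1938).

\bibitem[R\"ul15]{Rul15}
A.~R\"uland.
Unique continuation for fractional Schr\"odinger equations with rough potentials.
{\em Comm. Partial Differential Equations}, 40:77--114, (2015).

\bibitem[Seo15]{Seo15}
I.~Seo.
Unique continuation for fractional Schr\"odinger operators in three and higher dimensions.
{\em Proc. Amer. Math. Soc.}, 143:1661--1664, (2015).

\bibitem[SW71]{SW71}
E.~M. Stein and G.~Weiss.
{\em Introduction to Fourier analysis on Euclidean spaces}.
Princeton University Press, 1971.

\bibitem[Wol92a]{Wol92a}
T.~H. Wolff.
Note on counterexamples in strong unique continuation problems.
{\em Proc. Amer. Math. Soc.}, 114:351--356, (1992).

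\bibitem[Wol92b]{Wol92b}
T.~H. Wolff.
A property of measures in $\R^N$ and an application to unique continuation.
{\em Geom. Funct. Anal.}, 2:225--284, (1992).

\bibitem[Yu17]{Yu17}
H.~Yu.
Unique continuation for fractional orders of elliptic equations.
{\em Ann. PDE}, 3:16, (2017).

\end{thebibliography}

\end{document}
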